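\documentclass[11pt]{article}
\usepackage{amssymb,amsfonts,amsmath}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\pa}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\pf}[1]{\medskip\noindent{\it #1.}\ }
\newcommand{\eop}{\hfill$\square$\medskip}

\title{Loss of mass at infinity for the inhomogeneous filtration equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a necessary and sufficient condition for conservation of mass for $\rho\,\pa_tu=\Delta[G(u)]$, and we compute how much mass is eventually lost when it fails. The density $\rho$, the increasing nonlinearity $G$ and the underlying manifold are arbitrary. We also prove a sharp nonlinear version of Grigor'yan's volume test, and characterize extinction for fast diffusion and, for regular densities in $\R^N$, the disappearance of interfaces.
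\end{abstract}

\section{Introduction}
We determine when mass is conserved by the minimal nonnegative solution of the Cauchy problem
\begin{equation}\label{cp}
\left\{\begin{array}{ll}
\rho\,\pa_tu=\Delta\big[G(u)\big] & \text{in } M\times(0,\infty)\\[3pt]
u=u_0 & \text{in } M\times\{0\}\,.
\end{array}\right.
\end{equation}
The mass is $\int_Mu\,d\mu$, where $d\mu:=\rho\,dx$ and $dx$ is the Riemannian measure. The case $M=\R^N$ is our main concern, but we need only the following assumptions:
\[
\left\{\begin{array}{ll}
(i) & M \text{ is a connected noncompact Riemannian manifold without boundary,}\\
& \text{not necessarily complete;}\\
(ii) & \rho\in C(M),\ \rho>0;\\
(iii) & G \text{ is an increasing homeomorphism of } [0,\infty), \text{ with inverse } \beta;\\
(iv) & u_0\in L^1(\mu),\ u_0\ge0.
\end{array}\right.\leqno(H_0)
\]
The model nonlinearity is $G(s)=s^m$, which gives the porous medium equation for $m>1$ and the fast diffusion equation for $0<m<1$. The study of inhomogeneous media goes back to Kamin and Rosenau \cite{KR}; for the general theory see \cite{Va}.

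Infinity can act on problem \eqref{cp} in two ways. First, it can act as a source. Grillo, Muratori and Punzo \cite{GMP1} showed that in $\R^N$, $N\ge3$, a Dirichlet datum can be prescribed at infinity if $\rho$ decays fast enough, for instance if $\rho=(1+|x|)^{-\alpha}$ with $\alpha>2$, and that this datum determines the solution. On manifolds the corresponding nonuniqueness does not depend on $G$, being equivalent to stochastic incompleteness \cite{GIMP}.

Second, infinity can act as a sink: the minimal solution may lose mass. For the heat equation the two phenomena are equivalent \cite{Gr}. For nonlinear equations they are not, and the second one has been understood in particular cases. For $\rho\equiv1$ in $\R^N$, $N\ge3$, mass is conserved exactly when $m\ge(N-2)/N$, and otherwise solutions can vanish in finite time \cite{BC}. For $m>1$, Kamin and Kersner \cite{KK} discovered that a rapidly decaying density makes the interface disappear in finite time; see \cite{GHP} for low dimensions. When $\rho$ behaves like $|x|^{-\alpha}$ the threshold is $\alpha=N-(N-2)/m$ \cite{Te,KRV}. On manifolds, conservation has been proved under curvature bounds \cite{GMP2,BS}, and interfaces have been studied under isoperimetric and monotonicity hypotheses \cite{AT}. On graphs, the mass balance has recently been related to stochastic completeness under additional conditions \cite{BHSW1,BHSW2}. To our knowledge no criterion valid for general densities was available, even for the porous medium equation in $\R^3$.

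We shall give such a criterion under $(H_0)$ alone. If $M$ has no Green function, mass is always conserved. Otherwise let $\Gamma$ be a Green function, smoothed near its pole. We prove that {\it mass is conserved if and only if}
\begin{equation}\label{crit}
\int_Mw\,\beta(\e\Gamma)\,d\mu=\infty\quad\text{\it for all } \e>0 \text{ \it and all bounded subharmonic } w\ge0,\ w\not\equiv0\,.
\end{equation}
More precisely, there is a harmonic function $h$ with $0\le h\le1$, independent of $u_0$, such that $\int(1-h)u\,d\mu$ is constant in time and $\int hu\,d\mu\to0$ (Theorem \ref{t1}). Thus the mass eventually lost is the {\it linear} functional $\int hu_0\,d\mu$ of the datum. In $\R^N$ either all solutions keep their mass or all of them lose the whole of it, and a Wiener-type test decides between the two cases (Corollary \ref{c2}).

We also prove that, on a complete manifold with $\rho\equiv1$ and volume growth $V(R)$, mass is conserved whenever
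\begin{equation}\label{vol}
\int^\infty\frac{R\,dR}{\Phi\big(cR^2/V(R)\big)}=\infty\quad\forall c>0\,,\qquad\text{where}\quad\Phi(k):=1+\int_{\min\{k,1\}}^1\frac{dl}{\beta(l)}\,,
\end{equation}
and that this condition is sharp (Theorem \ref{t2}). For the heat equation $\Phi$ is a logarithm, and we recover Grigor'yan's theorem \cite{Gr}. In general the logarithm is replaced by the pressure $\int dG(s)/s$. Finally, we characterize extinction for the fast diffusion equation with an arbitrary density (Corollary \ref{c3}), and the disappearance of interfaces for densities that are regular at infinity (Theorem \ref{t4}).

Heuristically, a steady flux $\e$ towards infinity requires $G(u)\approx\e\Gamma$, and \eqref{crit} says that this would cost infinite mass on every route to infinity. The proof uses the equation satisfied by the potential of $u$, an idea due to Pierre \cite{Pi} and developed in \cite{BV}. The form of the criterion is modelled on the linear result of Grigor'yan and Hansen \cite{GH} for Schr\"odinger operators. Since $G$ has no homogeneity, convexity or doubling property, we rely on time averages, equilibrium potentials and the defect measure in Kato's inequality. The proof of the volume test refines the estimate of the flux through an annulus used for the heat equation in \cite{Ga,AGS}.

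\section{Conservation and escape results}
Let $\Omega\Subset M$ be a smooth domain and let $u_0\ge0$ be bounded. We denote by $u_\Omega$ the weak solution of the equation in $\Omega$ with initial datum $u_0$ and zero boundary values, extended by zero. It increases with $\Omega$ and with $u_0$.

\begin{definition}
For bounded $u_0\ge0$, the {\em minimal solution} of \eqref{cp} is $u(t):=\lim_{\Omega\uparrow M}u_\Omega(t)$. For $0\le u_0\in L^1(\mu)$ it is the increasing limit of the minimal solutions with data $\min\{u_0,n\}$. It {\em conserves mass} if $\|u(t)\|_1=\|u_0\|_1$ for all $t>0$, where $\|\cdot\|_1$ is the norm of $L^1(\mu)$.
\end{definition}

All solutions below are minimal, and $(H_0)(i)$--$(iii)$ are always in force. In $\R^N$, $N\ge3$, the minimal solution with a bounded compactly supported datum tends to zero as $|x|\to\infty$. So it corresponds to the zero condition at infinity in \cite{EK,GMP1}.

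Recall that $M$ is {\it nonparabolic} if $-\Delta$ has a minimal positive Green function $g$. In this case we set $\cP\nu:=\int g(\cdot,y)\,d\nu(y)$ for a measure $\nu$, and $\cP f:=\cP(f\mu)$ for a function $f$, so that $-\Delta\cP f=\rho f$. We fix a probability measure $\gamma$ with smooth compactly supported density and put
\[
\Gamma:=\cP\gamma\,.
\]
This function is smooth, bounded, positive and superharmonic. Different choices of $\gamma$ give comparable functions, and in $\R^N$ we have $\Gamma\asymp(1+|x|)^{2-N}$.

\subsection{Conservation and loss of mass}
For nonparabolic $M$, let $\cS$ be the family of subharmonic functions $w$ such that
\[
0\le w\le1\qquad\text{and}\qquad\int_Mw\,\beta(\e\Gamma)\,d\mu<\infty\quad\text{for some }\e>0\,.
\]
It is stable under maxima and under harmonic replacement in relatively compact smooth domains. By Perron's method,
\[
h:=\sup_{w\in\cS}w
\]
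is harmonic, and on each compact set it is a uniform limit of elements of $\cS$. If $M$ is parabolic we set $h:=0$.

\begin{theorem}\label{t1}
Let $(H_0)$ hold. Then
\[
\int_M(1-h)\,u(t)\,d\mu=\int_M(1-h)\,u_0\,d\mu\quad\forall t>0\,,\qquad\lim_{t\to\infty}\int_Mh\,u(t)\,d\mu=0\,.
\]
In particular, the total mass lost over $(0,\infty)$ equals $\int_Mhu_0\,d\mu$.
\end{theorem}

\begin{corollary}\label{c1}
Let $M$ be nonparabolic. The following are equivalent:
\begin{itemize}
\item[$(a)$] every solution with datum in $L^1(\mu)$ conserves mass;
\item[$(b)$] some nontrivial solution with datum in $L^1(\mu)$ conserves mass;
\item[$(c)$] condition \eqref{crit} holds;
\item[$(d)$] for every $\e>0$, the linear equation $\Delta w=\rho\,\Gamma^{-1}\beta(\e\Gamma)\,w$ has no bounded solution other than zero.
\end{itemize}
\end{corollary}

Condition $(d)$ is stochastic completeness for the modified densities $\rho\,\beta(\e\Gamma)/\Gamma$. Hence the tests known for the linear equation \cite{Gr} can be applied to the nonlinear one.

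A Borel set $F\subset\R^N$, $N\ge3$, is {\it thin at infinity} if
\[
\sum_{j\ge1}2^{-j(N-2)}\,{\rm cap}\big(F\cap\{2^j\le|x|<2^{j+1}\}\big)<\infty\,,
\]
where ${\rm cap}$ is the Newtonian capacity.

\begin{corollary}\label{c2}
Let $M=\R^N$, $N\ge3$. If there exist $\e>0$ and a set $F$, thin at infinity, such that
\begin{equation}\label{wiener}
\int_{\R^N\setminus F}\rho(x)\,\beta\big(\e(1+|x|)^{2-N}\big)\,dx<\infty\,,
\end{equation}
then $\|u(t)\|_1\to0$ for every datum in $L^1(\mu)$. Otherwise every such solution conserves mass. If $\rho$ is comparable with a radial function, it suffices to consider $F=\emptyset$.
\end{corollary}

\begin{remark}\rm
Let $G(s)=s^m$ and let $\rho$ be comparable with a radial function. Then mass is conserved if and only if
\[
I_m:=\int_{\R^N}\rho(x)\,(1+|x|)^{-(N-2)/m}\,dx
\]
is infinite. This contains all the thresholds for the mass recalled in the Introduction. For general densities the thin set is needed. Indeed, a union of unit balls centred at points $x_j$ with $|x_j|=2^j$ is thin, so the values of $\rho$ on it play no role, although they can make $I_m$ infinite.
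\end{remark}

\begin{remark}\rm
If $\rho_1\ge c\rho_2$ outside a compact set and $G_1\le CG_2$ near zero, the definition of $\cS$ gives $h_1\le h_2$. So the loss of mass is monotone in the density and in the nonlinearity, although the solutions are not ordered. In particular, every pair $(M,\rho)$ has a critical exponent $m_c\in[0,\infty]$ such that mass is conserved for $m>m_c$ and lost for $m<m_c$.
\end{remark}

\subsection{Volume growth}
Suppose that $r:M\to[0,\infty)$ is locally Lipschitz, has compact sublevel sets and satisfies $|\nabla r|^2\le\rho$. Put $V(R):=\mu(\{r<R\})$. When $M$ is complete and $\rho\equiv1$, we take for $r$ the distance from a point.

\begin{theorem}\label{t2}
$(i)$ If \eqref{vol} holds, then every solution with datum in $L^1(\mu)$ conserves mass.

$(ii)$ Assume that $\beta(2k)\le C\beta(k)$ for $k\in(0,1)$. Let $\mathcal V$ be a smooth positive function on $[1,\infty)$, and put $P(R):=\Phi(R^2/\mathcal V(R))$. Suppose that $P(R)/R$ is eventually nondecreasing and that $\int^\infty R\,dR/P(R)<\infty$. Then in every dimension $N\ge2$ there is a complete manifold with $V(R)\le C\mathcal V(R)$ for large $R$ on which, for $\rho\equiv1$, the mass of every integrable solution tends to zero.
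\end{theorem}

\begin{remark}\rm
For $G(s)=s^m$, $\rho\equiv1$ and complete $M$, mass is therefore conserved
\[
\text{always, if } m>1;\qquad\text{when }\int^\infty\frac{R\,dR}{\log V(R)}=\infty,\text{ if } m=1;
\]
\[
\text{when }\int^\infty\frac{R^{2/m-1}}{V(R)^{1/m-1}}\,dR=\infty,\text{ if } m<1.
\]
The last integral also occurs in the conjecture of Grigor'yan, Sun and Verbitsky \cite{GSV} on the inequality $-\Delta w\ge w^{1/m}$.
\end{remark}

\subsection{Extinction and interfaces}
For nonparabolic $M$, define the nondecreasing function
\[
\psi(k):=\sup_M\frac{\cP\big(\beta(k\Gamma)\big)}{\Gamma}\in(0,\infty]\,,\qquad k>0\,.
\]

\begin{theorem}\label{t3}
Let $M$ be nonparabolic.

$(i)$ If a nontrivial solution vanishes in finite time, then $\psi(k)<\infty$ for some $k>0$.

$(ii)$ If $G(u_0)\le k\Gamma$ and $T_k:=4\int_0^{2k}\psi(l)\,l^{-2}\,dl$ is finite, then $u(t)=0$ for $t\ge T_k$.
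\end{theorem}

For general $G$ there is a gap between the two conditions. For powers there is none.

\begin{corollary}\label{c3}
Let $M$ be nonparabolic and $G(s)=s^m$, $0<m<1$. If
\begin{equation}\label{ext}
\cP\big(\Gamma^{1/m}\big)\le C\,\Gamma\quad\text{in } M\,,
\end{equation}
then every solution with bounded compactly supported datum vanishes in finite time. Otherwise no nontrivial solution does. If $M=\R^N$ and $\rho$ is comparable with a radial function, \eqref{ext} is equivalent to $I_m<\infty$.
\end{corollary}

Conditions of the form \eqref{ext} are familiar from superlinear elliptic inequalities \cite{BrC,KV,GSV}.

\begin{theorem}\label{t4}
Let $M=\R^N$, $N\ge3$, and $G(s)=s^m$, $m>1$. Assume that
\begin{equation}\label{doub}
\rho(x)\le C\rho(y)\quad\text{whenever}\quad\frac12\le\frac{1+|x|}{1+|y|}\le2\,.
\end{equation}
Let $u_0\not\equiv0$ be bounded and compactly supported. If $I_m=\infty$, the support of $u(t)$ is bounded for all $t$. If $I_m<\infty$, it is unbounded for all large $t$.
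\end{theorem}

\begin{remark}\label{r4}\rm
Some hypothesis like \eqref{doub} is needed, because for some densities the interface disappears while mass is conserved. An example is given at the end of Section \ref{s5}. We do not have an explicit criterion for the interfaces that covers all densities.
\end{remark}

\section{Conservation and loss of mass: proofs}
We write $v:=G(u)$. The following facts on the Dirichlet problem are classical; see \cite{BC} and \cite[Chapters 5 and 6]{Va}, and \cite{EK,GIMP} for densities and manifolds.

The maps $u_0\mapsto u_\Omega(t)$ form an order-preserving semigroup of contractions in $L^1(\Omega,\mu)$, continuous in $t$. We have $0\le u_\Omega\le\|u_0\|_\infty$ and $G(u_\Omega)\in L^2(0,T;H^1_0(\Omega))$, and the comparison principle holds. Moreover, $u_\Omega$ is the limit in $L^1(\Omega\times(0,T))$ of classical solutions, obtained by replacing $\rho$, $G$ and $u_0$ by smooth approximations with $G'>0$. Consequently minimal solutions are ordered and contractive in $L^1(\mu)$, and their mass is nonincreasing.

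On a nonparabolic manifold we use the following standard facts of potential theory \cite{AG,Gr}.
\begin{itemize}
\item[(P1)] If $f\ge0$ is locally bounded and $\cP f\not\equiv\infty$, then $\cP f$ is continuous. If in addition $f$ has compact support and is not zero a.e., then $\cP f\asymp\Gamma$.
\item[(P2)] A nonnegative superharmonic function is the sum of a potential and a nonnegative harmonic function. A subharmonic function lying below a potential is nonpositive. Hence a superharmonic function $Q$ with $|Q|\le C\Gamma$ is the potential of $-\Delta Q$.
\item[(P3)] If $\cP\nu_1\le\cP\nu_2$ a.e.\ and $H\ge0$ is superharmonic, then $\int H\,d\nu_1\le\int H\,d\nu_2$. This follows from the symmetry of $g$, since $H$ is an increasing limit of potentials.
\item[(P4)] For every open set $F$ there are measures $\lambda_n$, compactly supported in $F$, such that $\cP\lambda_n$ increases to a superharmonic function $e_F$ with $0\le e_F\le1$ and $e_F=1$ on $F$. They are the equilibrium measures of smooth compact sets exhausting $F$.
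\end{itemize}

\begin{lemma}\label{l1}
Let $u_0\ge0$ be bounded. In $(ii)$ and $(iii)$ assume that $M$ is nonparabolic.

$(i)$ Let $u_0\in L^1(\mu)$ and $K:=\|G(u_0)\|_\infty$. For every bounded upper semicontinuous $\varphi\ge0$,
\begin{equation}\label{level}
\int_0^\infty\!\!\int_M\varphi(v)\,|\nabla v|^2\,dx\,dt\le\|u_0\|_1\int_0^K\varphi(l)\,dl\,.
\end{equation}

$(ii)$ Let $k>0$, $y:=(u-\beta(k\Gamma))^+$ and $z:=(v-k\Gamma)^+$. For $0\le t_1<t_2$,
\begin{equation}\label{kato}
\rho\,[y(t_2)-y(t_1)]\le\Delta\int_{t_1}^{t_2}z\,dt\quad\text{in }\mathcal D'(M)\,.
\end{equation}
If $G(u_0)\le k\Gamma$, then $v(t)\le k\Gamma$ for all $t$.

$(iii)$ If $\cP u_0\le C\Gamma$, then for $0\le t_1<t_2$
\begin{equation}\label{pot}
\int_{t_1}^{t_2}v\,dt=\cP u(t_1)-\cP u(t_2)\quad\text{a.e.\ in } M\,.
\end{equation}
As $t\to\infty$, $\cP u(t)$ decreases to $0$ locally uniformly, and $u(t)\to0$ in $L^1_{\rm loc}(M)$.
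\end{lemma}

\pf{Proof} $(i)$ Let $\varphi$ be continuous and $\Psi(k):=\int_0^k\varphi$. Multiply the equation of the classical approximations by $\Psi(v)$. The dissipation is then bounded by
\[
\int\!\!\int_0^{u_0}\Psi(G(s))\,ds\,d\mu\le\Psi(K)\,\|u_0\|_1\,.
\]
The left-hand side of \eqref{level} is the Dirichlet integral of $\int_0^v\sqrt\varphi$, so it is lower semicontinuous under both limits. A general $\varphi$ is a decreasing limit of continuous functions.

$(ii)$ The function $\beta(k\Gamma)$ is a stationary supersolution. For the classical approximations, \eqref{kato} is Kato's inequality, and it passes to the limit. The last assertion is the comparison principle in $\Omega$.

$(iii)$ Integrating the equation in time gives
\[
\int_0^tG(u_\Omega)\,ds+\cP_\Omega u_\Omega(t)=\cP_\Omega u_0\,,
\]
where $\cP_\Omega$ is defined by the Green function of $\Omega$. All three terms increase with $\Omega$, and \eqref{pot} follows.

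The functions $\cP u(t)$ decrease in $t$ and have locally bounded Laplacians, uniformly in $t$. So they converge locally uniformly to some $U\le C\Gamma$. Since $\int_0^\infty v\,dt\le C\Gamma$, there are times $t_n\to\infty$ along which $v$, and hence $u$, tends to zero in $L^1_{\rm loc}$. Thus $U$ is harmonic, and $U=0$ by (P2). Finally, $\rho u(t)=-\Delta\cP u(t)$ tends to zero in distributions. Being nonnegative, it does so in $L^1_{\rm loc}$. \eop

In the next two lemmas $M$ is nonparabolic and $u_0$ is bounded and compactly supported. By (P1) and Lemma \ref{l1} there is $A>0$ such that
\begin{equation}\label{A}
v(t)\le A\Gamma\,,\qquad\cP u(t)\le\cP u_0\le A\Gamma\qquad\forall t\ge0\,.
\end{equation}

\begin{lemma}\label{l2}
For every $T>0$ we have $\|u(T)\|_1\ge\int_M(1-h)\,u_0\,d\mu$.
\end{lemma}

\pf{Proof} Let $\e>0$. By (P1) the set
\[
F:=\big\{\cP u_0-\cP u(T)<2\e T\,\Gamma\big\}
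\]
is open. For a.e.\ $x\notin F$, \eqref{pot} and \eqref{A} give
\[
2\e T\,\Gamma(x)\le\int_0^Tv(x,t)\,dt\le\e T\,\Gamma(x)+A\,\Gamma(x)\,\big|\{t\in(0,T):v(x,t)>\e\Gamma(x)\}\big|\,.
\]
So $u(x,t)>\beta(\e\Gamma(x))$ on a set of times of measure at least $\e T/A$, and
\begin{equation}\label{low}
\int_0^Tu\,dt\ge\frac{\e T}A\,\beta(\e\Gamma)\quad\text{a.e.\ in } M\setminus F\,.
\end{equation}
It follows that $\int_{M\setminus F}\beta(\e\Gamma)\,d\mu\le A\|u_0\|_1/\e$. The subharmonic function $1-e_F$ vanishes on $F$, so it belongs to $\cS$. Hence $1-h\le e_F$.

On $F$ we have $\cP u_0\le\cP u(T)+2\e T\,\cP\gamma$. Integrate this against the measures $\lambda_n$ of (P4), use the symmetry of $g$ and let $n\to\infty$. We obtain
\[
\int_M(1-h)\,u_0\,d\mu\le\int_Me_F\,u_0\,d\mu\le\int_Me_F\,u(T)\,d\mu+2\e T\int_Me_F\,d\gamma\le\|u(T)\|_1+2\e T\,.
\]
Now let $\e\to0$. \eop

\begin{lemma}\label{l3}
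For every $w\in\cS$ we have $\int_Mw\,u(t)\,d\mu\to0$ as $t\to\infty$.
\end{lemma}

\pf{Proof} Choose $\e\in(0,A)$ with $\int w\,\beta(\e\Gamma)\,d\mu<\infty$. We know only that $u\le\beta(A\Gamma)$, and this bound need not be integrable against $w$. So we split $u=\widehat u+y$, where
\[
\widehat u:=\min\{u,\beta(\e\Gamma)\}\,,\qquad y:=(u-\beta(\e\Gamma))^+\,.
\]
By (P2) applied to $1-w$, we can write $w=H-\cP\lambda$, where $\lambda\ge0$ and $H$ is harmonic, with $w\le H\le1$. It suffices to prove that $\int Hu(t)\,d\mu\to0$.

We first treat $\widehat u$. We have
\[
\int_MH\,\widehat u(t)\,d\mu\le\int_Mw\,\widehat u(t)\,d\mu+\int_M\cP u(t)\,d\lambda\,.
\]
Both terms tend to zero by Lemma \ref{l1}$(iii)$ and dominated convergence. For the first one the majorant is $w\,\beta(\e\Gamma)$. For the second it is $\cP u_0$, since $\int\cP u_0\,d\lambda=\int u_0\,\cP\lambda\,d\mu\le\|u_0\|_1$. Thus
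\begin{equation}\label{hat}
\int_MH\,\widehat u(t)\,d\mu\to0\,.
\end{equation}

Next put $z:=(v-\e\Gamma)^+$. By \eqref{kato},
\[
\nu_{t_1,t_2}:=\Delta\int_{t_1}^{t_2}z\,dt+\rho\,y(t_1)-\rho\,y(t_2)
\]
is a nonnegative measure on $M$, additive with respect to the time interval. The function $Q:=\cP y(t_1)-\cP y(t_2)-\int_{t_1}^{t_2}z\,dt$ satisfies $-\Delta Q=\nu_{t_1,t_2}$. By \eqref{pot} and \eqref{A} it also satisfies $|Q|\le C\Gamma$. Hence (P2) yields
\begin{equation}\label{def}
\cP y(t_1)=\cP y(t_2)+\int_{t_1}^{t_2}z\,dt+\cP\nu_{t_1,t_2}\,.
\end{equation}
In particular $\cP\nu_{0,t}\le\cP u_0$, so that $\nu_{0,t}(M)\le\|u_0\|_1$ by (P3). Therefore the measures $\nu_{t,\infty}:=\lim_{t_2\to\infty}\nu_{t,t_2}$ are finite, and
\begin{equation}\label{tail}
\nu_{t,\infty}(M)\to0\quad\text{as } t\to\infty\,.
\end{equation}

Let $\theta:=\e/A$. By \eqref{A} we have $z\le(1-\theta)v$. Letting $t_2\to\infty$ in \eqref{def} and using Lemma \ref{l1}$(iii)$, we get
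\[
\cP y(t)\le(1-\theta)\,\cP u(t)+\cP\nu_{t,\infty}\,,\qquad\text{that is,}\qquad\theta\,\cP u(t)\le\cP\widehat u(t)+\cP\nu_{t,\infty}\,.
\]
By (P3),
\[
\theta\int_MH\,u(t)\,d\mu\le\int_MH\,\widehat u(t)\,d\mu+\nu_{t,\infty}(M)\,.
\]
The conclusion follows from \eqref{hat} and \eqref{tail}. \eop

\pf{Proof of Theorem \ref{t1}} By the $L^1$ contraction we may assume that $u_0$ is bounded and compactly supported. By \eqref{level} we have $\nabla v\in L^2(M\times(0,\infty))$, so for every compactly supported Lipschitz function $\zeta$
\begin{equation}\label{weak}
\int_M\zeta\,\big(u_0-u(T)\big)\,d\mu=\int_0^T\!\!\int_M\langle\nabla v,\nabla\zeta\rangle\,dx\,dt\,.
\end{equation}
If $M$ is parabolic, there are such functions with $0\le\zeta_n\le1$, $\zeta_n\to1$ pointwise and $\|\nabla\zeta_n\|_{L^2}\to0$ \cite{Gr}. Then \eqref{weak} shows that mass is conserved.

Let $M$ be nonparabolic and $w\in\cS$. The function $h-w$ is nonnegative and superharmonic. So \eqref{A} and (P3) give
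\[
\int_Mh\,u(t)\,d\mu\le\int_Mw\,u(t)\,d\mu+\int_M(h-w)\,u_0\,d\mu\,.
\]
The first term on the right tends to zero by Lemma \ref{l3}. The second can be made arbitrarily small by the choice of $w$. Hence $\int hu(t)\,d\mu\to0$.

By \eqref{pot} and (P3), the function $t\mapsto\int(1-h)u(t)\,d\mu$ is nonincreasing. By what we have just proved, its limit is $\lim_{t\to\infty}\|u(t)\|_1$. By Lemma \ref{l2} this limit is not smaller than its initial value. So the function is constant. \eop

\pf{Proof of Corollary \ref{c1}} Condition \eqref{crit} means that $\cS=\{0\}$, that is, $h\equiv0$. Otherwise $h>0$ everywhere. Hence $(a)$, $(b)$ and $(c)$ are equivalent by Theorem \ref{t1}.

Put $q:=\beta(\e\Gamma)/\Gamma$. Suppose that $\Delta w=\rho qw$, with $|w|\le1$ and $w\not\equiv0$. Then $\Delta|w|\ge\rho q|w|$, and (P2) applied to $1-|w|$ gives $\cP(q|w|)\le1$. Integrating against $\gamma$ we find $\int|w|\,\beta(\e\Gamma)\,d\mu\le1$, so $(c)$ fails.

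Conversely, let $0\not\equiv w\in\cS$, with corresponding $\e$. Then $\int\cP(qw)\,d\gamma<\infty$, so $\cP(qw)$ is a potential. The function $\widetilde w:=w-\cP(qw)\le1$ satisfies $\Delta\widetilde w\ge\rho qw\ge\rho q\widetilde w$, and it is positive somewhere by (P2). The solutions of $\Delta f=\rho qf$ in $\Omega$ with boundary value $1$ decrease, as $\Omega\uparrow M$, to a bounded solution $f\ge\widetilde w^+$. So $(d)$ fails. \eop

\pf{Proof of Corollary \ref{c2}} By Liouville's theorem $h$ is constant. If $0\not\equiv w\in\cS$, then $w/\sup w\in\cS$. Hence $h\equiv1$ if $\cS\ne\{0\}$, and $h\equiv0$ otherwise.

By Wiener's test \cite{AG,PS}, $F$ is thin at infinity if and only if there is a superharmonic function $e\not\equiv1$, with $0\le e\le1$, which equals $1$ on $F$ outside a polar set. If \eqref{wiener} holds for such an $F$, then $1-e\in\cS$. Conversely, let $w\in\cS$ and $0<\delta<\sup w$. The function $e=\min\{1,(1-w)/(1-\delta)\}$ shows that $F=\{w\le\delta\}$ is thin, and \eqref{wiener} holds for this $F$ and small $\e$.

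Finally, the spherical means of a subharmonic function $w\ge0$, $w\not\equiv0$, are nondecreasing and eventually positive. So if $\rho$ is comparable with a radial function and $\cS\ne\{0\}$, then \eqref{wiener} holds with $F=\emptyset$. \eop

\section{Volume growth: proofs}
\pf{Proof of Theorem \ref{t2}} $(i)$ We may assume that $u_0$ is bounded and supported in $\{r<R_0\}$. Put $m_0:=\|u_0\|_1$ and $K:=\|G(u_0)\|_\infty$. Suppose that $\delta:=m_0-\|u(T)\|_1>0$ for some $T$. For $R>R_0$ set
\[
D_R:=\{R<r<2R\}\times(0,T)\,,\qquad J(R):=\iint_{D_R}u\,d\mu\,dt\,.
\]
Taking $\zeta=\min\{1,(2-r/R)^+\}$ in \eqref{weak}, we get
\[
\delta R\le\iint_{D_R}|\nabla v|\sqrt\rho\,dx\,dt\,.
\]
We split this integral at a level $k>0$ of $v$. By the Cauchy--Schwarz inequality and \eqref{level},
\[
\iint_{D_R\cap\{v\le k\}}|\nabla v|\sqrt\rho\,dx\,dt\le\big(m_0\,k\,T\,V(2R)\big)^{1/2}\,.
\]
Similarly, since $u=\beta(v)$,
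\[
\iint_{D_R\cap\{v>k\}}|\nabla v|\sqrt\rho\,dx\,dt\le\Big(\iint_{\{v\ge k\}}\frac{|\nabla v|^2}{\beta(v)}\,dx\,dt\Big)^{1/2}J(R)^{1/2}\le\big(C\,m_0\,\Phi(k)\,J(R)\big)^{1/2}\,,
\]
where $C$ depends only on $G$ and $K$.

Choose $k=c\,(2R)^2/V(2R)$, with $c:=\delta^2/(16\,m_0T)$. Then the first bound equals $\delta R/2$, and therefore
\[
\frac{R^2}{\Phi\big(c\,(2R)^2/V(2R)\big)}\le\frac{4Cm_0}{\delta^2}\,J(R)\qquad\forall R>R_0\,.
\]
By Fubini's theorem, $\int_{R_0}^\infty J(R)\,dR/R\le m_0T\log2$. This contradicts \eqref{vol}.

$(ii)$ Put $k(R):=R^2/\mathcal V(R)$. The hypotheses imply that $P\to\infty$, so that $k\to0$. They also give, for large $R$,
\[
-\frac{k'}{\beta(k)}=P'\ge\frac PR>0\,.
\]
Let $M$ be a complete rotationally symmetric manifold whose sphere of radius $R$ has area $S(R):=-1/k'(R)$ for large $R$. Taking $\gamma$ radial, we have $\Gamma=\int_R^\infty d\tau/S(\tau)=k(R)$ for large $R$. Moreover,
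\[
\int^\infty S\,\beta(k)\,dR=\int^\infty\frac{dR}{P'}\le\int^\infty\frac{R\,dR}{P}<\infty\,.
\]
Thus $1\in\cS$, and the mass of every integrable solution tends to zero by Theorem \ref{t1}.

For $k\le1/2$ we have $\Phi(k)\ge k/\beta(2k)\ge k/(C\beta(k))$. Hence $S\le R/(\Phi(k)\beta(k))\le CR/k$. Since $k$ is eventually decreasing, $V(R)\le CR^2/k(R)=C\mathcal V(R)$ for large $R$. \eop

\section{Extinction and interfaces: proofs}\label{s5}
\pf{Proof of Theorem \ref{t3}} $(i)$ Suppose that $u(T)=0$. By comparison we may assume that $u_0\not\equiv0$ is bounded and compactly supported. By (P1), $\cP u_0\ge2\e T\,\Gamma$ for some $\e>0$. So the set $F$ in the proof of Lemma \ref{l2} is empty, and \eqref{low} holds a.e.\ in $M$. Applying $\cP$ and using \eqref{A}, we obtain
\[
\frac{\e T}A\,\cP\big(\beta(\e\Gamma)\big)\le\int_0^T\cP u(t)\,dt\le TA\,\Gamma\,.
\]
Hence $\psi(\e)<\infty$.

$(ii)$ Let $0<l\le k$, and let $\overline u$ be the solution with datum $\beta(l\Gamma)$. By Lemma \ref{l1}$(ii)$, $\overline u_\Omega(s)\le\overline u_\Omega(0)$ for all $s$. By the semigroup property $\overline u_\Omega$, and hence $\overline u$, is nonincreasing in time. Then \eqref{pot} gives
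\[
t\,G(\overline u(t))\le\int_0^tG(\overline u)\,ds\le\psi(l)\,\Gamma\,.
\]
By comparison, if $v(t_0)\le l\Gamma$, then $v(t)\le\frac l2\Gamma$ for all $t\ge t_0+2\psi(l)/l$. Apply this successively with $l=l_j:=2^{-j}k$, $j\ge0$. Since
\[
\sum_{j\ge0}\frac{2\psi(l_j)}{l_j}\le4\sum_{j\ge0}\int_{l_j}^{2l_j}\frac{\psi(l)}{l^2}\,dl=T_k\,,
\]
we get $v(t)\le l_j\Gamma$ for every $j$ and every $t\ge T_k$. \eop

\pf{Proof of Corollary \ref{c3}} Here $\psi(k)=k^{1/m}\psi(1)$ and $1/m>1$. So the first two assertions follow from Theorem \ref{t3}.

By (P3), \eqref{ext} implies $\int\Gamma^{1/m}d\mu<\infty$, which in $\R^N$ means $I_m<\infty$. Conversely, suppose that $I_m<\infty$ and that $\rho$ is comparable with a radial function. Newton's theorem on radial potentials gives $\cP(\Gamma^{1/m})\le CI_m|x|^{2-N}$. Together with (P1), this proves \eqref{ext}. \eop

\pf{Proof of Theorem \ref{t4}} For $\lambda\ge1$, the function $\lambda^{1/(m-1)}u(x,\lambda t)$ is the solution with datum $\lambda^{1/(m-1)}u_0\ge u_0$. Hence the support of $u(t)$ is nondecreasing in $t$. If it is bounded at time $T$, then \eqref{weak} shows that mass is conserved on $[0,T]$. If $I_m<\infty$, Corollary \ref{c2} excludes this for large $T$.

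Suppose now that $I_m=\infty$. Mollifying $\log\rho$ along a ray in the variable $\log|x|$ and using \eqref{doub}, we find a smooth radial function $\rho_0$ such that
\[
\rho_0\le\rho\le C\rho_0\,,\qquad|x|\,|\nabla\rho_0|\le C\rho_0\qquad\text{for }|x|\ge1\,.
\]
Let $u_0$ be supported in $B_{R_0}$, with $R_0\ge1$, and let $R>R_0$. For $R_0\le|x|\le R$ we use the variable $\xi:=(N-2)\log(R/|x|)$, and we define
\[
a(\xi):=\rho_0\,|x|^{N-(N-2)/m}\,,\qquad B(\xi):=\int_0^\xi a(\eta)\min\{1,\eta\}\,d\eta\,.
\]
From now on constants are independent of $R$. We have $|a'|\le Ca$, and hence $B\ge c\,a\min\{1,\xi\}^2$. It follows that
\[
B'+|B''|\le Ca\,,\qquad(B')^2\le CaB\,.
\]
Let $p:=m/(m-1)$, so that $p/m=p-1$. Put $\phi:=\kappa|x|^{2-N}B(\xi)^p$ for $R_0\le|x|\le R$, and $\phi:=0$ for $|x|>R$. This function is $C^{1,1}$, because $B^p$ vanishes to order $2p>2$ at $\xi=0$. For $R_0<|x|<R$,
\[
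\Delta\phi=(N-2)^2\kappa\,|x|^{-N}\big[(B^p)''+(B^p)'\big]\le C\kappa\,|x|^{-N}aB^{p-1}\le C\kappa^{1-1/m}\rho\,\phi^{1/m}\,.
\]
Fix $\kappa>0$ so that $C\kappa^{1-1/m}\le1/(m-1)$. Then, for any $T>0$,
\[
\overline u:=(2T-t)^{-1/(m-1)}\phi^{1/m}
\]
is a supersolution in $\{|x|>R_0\}\times(0,T)$.

Since $I_m=\infty$, the value of $B$ at $|x|=R_0$ tends to infinity with $R$. So for large $R$ we have $\overline u\ge\|u_0\|_\infty$ on $\pa B_{R_0}\times(0,T)$. By comparison in $B_n\setminus\overline B_{R_0}$, we get $u_{B_n}\le\overline u$ there for every $n>R$. Thus $u(x,t)=0$ for $|x|\ge R$ and $t\le T$. \eop

\pf{On Remark \ref{r4}} Let $m>1$. Take $\rho=1$ on $\{x_1\le-1\}$ and $\rho\le e^{-|x|}$ on $\{x_1\ge0\}$. Since $|E|\le C\,{\rm cap}(E)^{N/(N-2)}$, a set which is thin at infinity occupies a vanishing fraction of the dyadic annuli. Hence \eqref{wiener} fails, and mass is conserved.

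Let $u_0$ be bounded and compactly supported, with $\int x_1^+u_0\,d\mu>0$. The function $x_1^+$ is subharmonic. So $\int x_1^+u(t)\,d\mu$ is nondecreasing as long as the support of $u(t)$ is bounded. On the other hand, $u$ is bounded, $x_1^+\in L^1(\mu)$ and $u(t)\to0$ in $L^1_{\rm loc}$, so this integral tends to zero. Therefore the support becomes unbounded in finite time.

\end{document}
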